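\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,geometry}
\usepackage{hyperref}
\parskip \medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Zin}{\mathcal{Z}_{\mathrm{in}}}
\newcommand{\Zout}{\mathcal{Z}_{\mathrm{out}}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Mon}{\mathcal{M}}
\newcommand{\Eu}{\mathcal{E}}
\newcommand{\Og}{\mathcal{O}}
\newcommand{\Alg}{\mathfrak{A}}
\newcommand{\Rig}{\mathcal{R}}
\newcommand{\el}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ol}{\overline}

\begin{document}
\title{Rigidity and Tolerance for Gaussian entire functions:\\ the exact conditional law of the zeroes}
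\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be a Gaussian entire function given by a series of polynomials, for instance a Taylor series $\sum a_k\xi_kz^k$ with arbitrary weights, and let $\D$ be a Borel set which contains finitely many of its zeroes. We show that the zeroes outside $\D$ determine $f$ up to a phase and a Cameron--Martin shift, and that, subject to this constraint, the conditional law of the inside zeroes is equivalent to Lebesgue measure. When every degree occurs in the series, we compute the conditional density. For the planar Gaussian analytic function this turns the theorem of Ghosh and Peres into an explicit formula. For any positive weights $a_k$, a complete list of conservation laws consists of the number of zeroes and their moments of those orders $j$ for which $\sum_k (a_{k+j}/a_k)^2$ diverges. An example shows that the description does not extend to all Gaussian entire functions.
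\end{abstract}

\section{Introduction}
\label{intro}

A Gaussian entire function is a random series $f=\sum_k\xi_ke_k$, where the $\xi_k$ are i.i.d.\ standard complex Gaussians, the $e_k$ are entire and not all zero, and $\sum_k|e_k|^2$ converges locally uniformly. Its zeroes, counted with multiplicity, form a point process $\Z$; see \cite{HKPV} for background. The best known example is the planar Gaussian analytic function (GAF), for which $e_k=z^k/\sqrt{k!}$ and $\Z$ is translation invariant.

Throughout, $\D\subset\C$ is a Borel set which a.s.\ contains only finitely many zeroes. Every bounded Borel set qualifies, and for the planar GAF so does every Borel set of finite area. We denote by $\Zin$ and $\Zout$ the restrictions of $\Z$ to $\D$ and $\D^c$. A function of $\Zin$ is \textbf{rigid} if it a.s.\ agrees with a measurable function of $\Zout$, and $\Z$ is \textbf{fully rigid} if $\Zin$ itself is rigid for every $\D$.

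Ghosh and Peres \cite{GP} proved that for the planar GAF and a bounded open $\D$, the number and the sum of the inside zeroes are rigid. They also proved \textbf{tolerance}: given $\Zout$, the law of the inside zeroes is equivalent to Lebesgue measure on the set of configurations with that number and that sum. For the Ginibre ensemble they obtained the same statements with the number as the only constraint. The conditional law for the Ginibre ensemble has since been computed by Bufetov and Qiu \cite{BQ}, after work of Osada and Shirai \cite{OS} on its Palm measures.

For Gaussian entire functions, the strongest results known to us are the following. Ghosh \cite{G} showed that the conditional density for the planar GAF lies between two multiples of the squared Vandermonde determinant. For $e_k=z^k/(k!)^{\alpha/2}$, Ghosh and Krishnapur \cite{GK} proved rigidity of the moments of order at most $1/\alpha$, and Gangopadhyay, Ghosh and Tan \cite{GGT} proved the matching tolerance, again with two-sided Vandermonde bounds. Kiro and Nishry \cite{KN} gave growth conditions which imply rigidity of moments, or full rigidity, for Taylor series with a Hayman-admissible covariance.

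In this paper we find the conditional law itself, and we do so without any assumption of regularity, growth or symmetry. Let $\zeta_1,\dots,\zeta_N$ be the points of $\Zin$ in uniform random order, and let $\el$ be Lebesgue measure on $\C$. We start with the outcome for the planar GAF.

\begin{theorem}
\label{gaf}
For the planar GAF, $N$ and $S=\sum_i\zeta_i$ are rigid, and a.s.\ the limits
\[
h_0(z)=\lim_{n\to\infty}\prod_{\substack{\omega\in\Zout\\|\omega|<2^n}}\frac{1-z/\omega}{1-z\ol\omega/4^n},
\qquad
\chi^{-2}=\lim_{r\to\infty}\frac1{\pi r^2}\int_{|z|<r}|z|^{2N}|h_0(z)|^2e^{-|z|^2}\dd\el(z)
\]
exist, with $0<\chi<\infty$. On the event $N\ge2$, the conditional law of $(\zeta_1,\dots,\zeta_N)$ given $\Zout$ has a density with respect to Lebesgue measure on $\{\zeta\in\D^N:\sum_i\zeta_i=S\}$. This density is proportional to
\[
\prod_{i<j}|\zeta_i-\zeta_j|^2\;\prod_{i}|h_0(\zeta_i)|^2\;e^{-U(\zeta)},
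\]
where $U$ is the finite limit
\[
U(\zeta)=\frac{\chi^2}{\pi}\lim_{r\to\infty}\int_{|z|<r}\Big(\prod_i|z-\zeta_i|^2-|z-S/N|^{2N}\Big)|h_0(z)|^2e^{-|z|^2}\dd\el(z).
\]
\end{theorem}

This formula is one case of a general principle. We call $f$ a \textbf{Gaussian polynomial series} if the $e_k$ are polynomials of unbounded degrees. Let $H=\{\sum_kc_ke_k:c\in\ell^2\}$ be the Cameron--Martin space of $f$, that is, the Hilbert space with reproducing kernel $K(z,w)=\E[f(z)\ol{f(w)}]$. Let $\Mon_N$ be the set of monic polynomials of degree $N$, identified with $\C^N$ through the coefficients. Put
\[
P(z)=\prod_{i=1}^N(z-\zeta_i),\qquad h=f/P,\qquad A=\{P'\in\Mon_N:(P'-P)h\in H\}.
\]
(Primes never denote derivatives in this paper.) Thus $A$ lists those displacements of the inside zeroes which change $f$ by an element of $H$. It is a complex affine subspace of $\Mon_N$. Let $\lambda$ be Lebesgue measure on $A$, understood as a unit mass if $A$ is a point, and let $A_\D$ be the set of $P'\in A$ with all roots in $\D$.

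The next two theorems say that the outside zeroes confine $P$ to $A$, and impose no other restriction.

\begin{theorem}
\label{rig}
For every Gaussian polynomial series, $\Zout$ a.s.\ determines the number $N$, the affine space $A$, and the function $h$ up to a constant factor of modulus $1$.
\end{theorem}

\begin{theorem}
\label{tol}
For every Gaussian polynomial series, a.s.\ the conditional law of $P$ given $\Zout$ and the restriction of $\lambda$ to $A_\D$ are mutually absolutely continuous.
\end{theorem}

We can say more when $H$ contains all polynomials, as it does if $\deg e_k=k$ for all $k\ge 0$. In that case let $q_k$ be the orthonormal polynomial of degree $k$ in $H$, and realize $f$ as $\sum_k\xi_kq_k$. For $P'\in A$ we have $P'h=\sum_k\xi_k(P')q_k$, where $\xi_k(P')=\xi_k+\langle(P'-P)h,q_k\rangle_H$.

\begin{theorem}
\label{dens}
Let $f$ be a Gaussian polynomial series such that $H$ contains all polynomials. Denote the roots of $P'\in\Mon_N$ by $\zeta'_1,\dots,\zeta'_N$.

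\noindent\textup{(i)} There is a deterministic vector space $\Rig$ of polynomials, independent of $\D$, such that a.s.
\[
A=\Big\{P'\in\Mon_N:\ \sum_i\psi(\zeta_i')=\sum_i\psi(\zeta_i)\ \text{ for all }\psi\in\Rig\Big\}.
\]
\textup{(ii)} A.s.\ the conditional law of $P$ given $\Zout$ is proportional to
\begin{equation}
\label{formula}
\mathbf 1_{A_\D}(P')\;\prod_{i=1}^N|h(\zeta'_i)|^2\;\exp\Big(-\sum_{k=0}^\infty\big(|\xi_k(P')|^2-|\xi_k|^2\big)\Big)\,\lambda(\dd P'),
\end{equation}
and the series converges for every $P'\in A$. After normalization, \eqref{formula} depends on $\Zout$ alone.
\end{theorem}

For Taylor series the conservation laws can be read off from the coefficients. Let $f(z)=\sum_ka_k\xi_kz^k$, where $a_k\ge0$, $a_k^{1/k}\to0$ and infinitely many $a_k$ are non-zero. Write $p_j=\sum_i\zeta_i^j$ for the $j$-th moment of the inside zeroes, and set
\[
J=\Big\{j\ge1:\ \sum_{k\ge m}\frac{a_{k+j}^2}{a_k^2}<\infty\ \text{ for some }m\Big\},
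\]
with the conventions $0/0=0$ and $a/0=\infty$ for $a>0$.

\begin{theorem}
\label{taylor}
\textup{(i)} The number $N$ and all moments $p_j$ with $j\notin J$ are rigid. In particular, if $f$ has order $\varrho$ then $p_j$ is rigid for $j<\varrho/2$, and if $\varrho=\infty$ then $\Z$ is fully rigid.

\noindent\textup{(ii)} Suppose all $a_k$ are positive. Then a.s.\ $A$ consists of the $P'\in\Mon_N$ whose roots have the same moments $p_j$, $j\notin J$, as those of $P$. If $J$ is empty or $\gcd J>1$, then $\Z$ is fully rigid. If $\gcd J=1$ and $\D$ has non-empty interior, then $p_j$ is rigid if and only if $j\notin J$.

\noindent\textup{(iii)} The set $J$ is closed under addition. Every set of positive integers which is closed under addition and has finite complement equals $J$ for some positive sequence $(a_k)$.
\end{theorem}

For $a_k=(k!)^{-\alpha/2}$ we get $J=\{j>1/\alpha\}$. This recovers the level of rigidity found in \cite{GP,GK,GGT}, and \eqref{formula} replaces the two-sided bounds of \cite{G,GGT} by an identity. Part (i) contains the theorem of \cite{KN} and shows that admissibility is not needed for it. Part (iii) shows that rigidity is not always described by a ``level''. For $J=\{2,4,5,6,\dots\}$, the first and third moments are rigid while the second is not. If some $a_k$ vanish, $A$ may carry further laws. For example, $a_1=0<a_0$ makes $\sum_i1/\zeta_i$ rigid. Such cases are covered by Theorems \ref{rig} and \ref{tol}, although we give no formula for the density in them.

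The statements of Theorems \ref{rig} and \ref{tol} make sense for every Gaussian entire function, and one would like to know whether they always hold. The number $N$ is indeed always rigid (Proposition \ref{number}), but the full statement is false.

\begin{theorem}
\label{counter}
Let $\D$ be the open unit disk. There is a Gaussian entire function such that $\P(N=1)>0$ and, a.s.\ on this event, the conditional law of the inside zero given $\Zout$ consists of exactly two atoms, which are complex conjugates.
\end{theorem}

Our proofs use neither the variance bounds for linear statistics nor the limits of finite ensembles on which \cite{GP,GK,GGT,KN} rest. Some of their ingredients are classical. Proposition \ref{number} exploits the fact that the law of $|f(z)|^2/K(z,z)$ does not depend on $z$, as do \cite{So} and \cite{GP}. Lemma \ref{triangular} is a special case of the change of variables formula for Gaussian measures \cite{Ra}, and Proposition \ref{joint} is a form of the Kac--Rice formula. In Section \ref{density} we pass from Radon--Nikodym derivatives of Palm-type measures to conditional measures, which is the route taken in \cite{BQ} for determinantal processes. The example in Theorem \ref{counter} comes from the reflection axiom for de Branges spaces \cite{dB}; real Gaussian series in these spaces were studied in \cite{AMO}.

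\section{Plan of the paper}

Section \ref{setup} fixes the notation and collects three facts about Gaussian variables, and Section \ref{outline} explains the strategy. In Section \ref{reduction} we show that a random polynomial dividing $f$ may be treated as a fixed one. Theorem \ref{rig} is proved in Section \ref{rigidity}, subject to one estimate which is postponed to Section \ref{techproof}. Section \ref{laws} identifies the conservation laws. Theorems \ref{tol} and \ref{dens} are proved in Sections \ref{tolerance} and \ref{density}, Theorems \ref{taylor} and \ref{gaf} in Section \ref{examples}, and Theorem \ref{counter} in Section \ref{debranges}.

\section{Models and Setup}
\label{setup}

Let $\Hol$ be the space of entire functions with locally uniform convergence, $\Pol$ the space of polynomials, and $\Pol_m$ the space of polynomials of degree less than $m$. All sets that occur below are Borel or analytic, and measures are completed. Closed balls of $H$ are compact in $\Hol$, so $H$ is a Borel set and $A$ is a measurable function of $(P,h)$. Mutual absolute continuity is denoted by $\equiv$. Except in Proposition \ref{number} and Section \ref{debranges}, $f$ is a Gaussian polynomial series.

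\subsection{Gaussian polynomial series}

The polynomials in $H$ are dense in $H$. Let $\Lambda$ be the infinite set of degrees of the non-zero ones. Gram--Schmidt gives an orthonormal basis $(q_k)_{k\in\Lambda}$ of $H$ with $\deg q_k=k$. The law of $f$ depends only on $K$, so we may take $f=\sum_{k\in\Lambda}\xi_kq_k$. For $k\notin\Lambda$ we set $q_k=z^k$ and $\xi_k=0$.

No non-zero combination of the $q_k$, $k\notin\Lambda$, lies in $H$. Hence $H_m=H+\Pol_m$ is a Hilbert space of entire functions if we declare $\{q_k:k\in\Lambda\text{ or }k<m\}$ to be an orthonormal basis. At any level $m$ we split $f$ into its \textbf{head} and \textbf{tail},
\[
f=x+g,\qquad x=\sum_{k<m}\xi_kq_k,\qquad g=\sum_{k\ge m}\xi_kq_k .
\]
They are independent, and $x$ has a positive density on $X_m=H\cap\Pol_m$. The law of $g$ is denoted by $\gamma_m$.

We need coordinates on a space larger than $H$. For a Taylor series, the following lemma holds with $\Eu=\Hol$ and the normalized Taylor coefficients.

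\begin{lemma}
\label{coord}
There are a Borel linear subspace $\Eu\subset\Hol$ containing $H+\Pol$ and linear forms $\ell_i$ on $\Eu$, $i\ge0$, with the following properties. Each $\ell_i$ is a pointwise limit on $\Eu$ of continuous linear forms on $\Hol$. Every $u\in\Eu$ equals $\sum_i\ell_i(u)q_i$. On $H_m$ with $m>i$ we have $\ell_i=\langle\cdot,q_i\rangle_{H_m}$. Finally, a.s.\ $f\in\Eu$ and $\ell_i(f)=\xi_i$ for all $i$.
\end{lemma}

\begin{proof}
Point evaluations span a dense subspace of the dual of $H_m$. For $m>i$, choose a finite combination $\ell_{i,m}$ of them within distance $2^{-m}$ of $\langle\cdot,q_i\rangle_{H_m}$. Let $\Eu$ be the set of $u$ for which every limit $\ell_i(u)=\lim_m\ell_{i,m}(u)$ exists and $\sum_i\ell_i(u)q_i$ converges to $u$ in $\Hol$. The inclusions $H_m\subset H_{m+1}$ are isometric, which gives the claims about $H+\Pol$. The last claim follows from $\E|\ell_{i,m}(f)-\xi_i|^2\le4^{-m}$.
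\end{proof}

For $u,v\in\Eu$ we write
\[
\langle u,v\rangle_n=\sum_{i<n}\ell_i(u)\ol{\ell_i(v)},\qquad\|u\|_n^2=\langle u,u\rangle_n,\qquad\kappa_n=|\Lambda\cap[0,n)| .
\]
If $\ell_i(u)=0$ for all $i\notin\Lambda$ and $\sup_n\|u\|_n<\infty$, then $u\in H$.

\subsection{Multiplication operators}

Let $\Og$ be the algebra of germs $\ph=\sum_{j\ge0}c_jz^{-j}$ holomorphic at $\infty$. For $u\in\Hol$, let $T_\ph u$ be the part of the Laurent series of $\ph u$ which has non-negative powers of $z$. Equivalently,
\[
T_\ph u(z)=\frac1{2\pi i}\oint_{|w|=r}\frac{\ph(w)u(w)}{w-z}\,\dd w\qquad(r\text{ large}).
\]
Each $T_\ph$ is continuous on $\Hol$, and $T_\ph T_\psi=T_{\ph\psi}$. These operators are triangular:
\begin{equation}
\label{tri}
T_\ph q_k\in\ph(\infty)\,q_k+\Pol_k .
\end{equation}
For $P\in\Mon_N$, division with remainder reads $u=P\,T_{1/P}u+(u\bmod P)$, with $(u\bmod P)\in\Pol_N$. Both terms are holomorphic in $P$. If $P$ divides $u$ and $\deg Q\le N$, then $T_{Q/P}u=Qu/P$.

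\subsection{Three Gaussian lemmas}

\begin{lemma}
\label{small}
Let $Y$ be a complex Gaussian vector, with any mean, and let $\sigma^2=\E\|Y-\E Y\|^2>0$. Then $\P(\|Y\|\le\delta\sigma)\le e\delta^2$ for all $\delta>0$.
\end{lemma}

\begin{proof}
If $\lambda_i$ are the eigenvalues of the covariance, then $\E e^{-t\|Y\|^2}\le\prod_i(1+t\lambda_i)^{-1}\le(t\sigma^2)^{-1}$. Apply Markov's inequality with $t=(\delta\sigma)^{-2}$.
\end{proof}

\begin{lemma}
\label{zeroone}
Let $g$ be the tail of $f$ at a level $m\ge0$.

\noindent\textup{(i)} Let $P\in\Mon_N$ be fixed, and let $F\subset\Hol$ be a Borel linear subspace containing $\Pol$. Then $\{Q\in\Pol_{N+1}:T_{Q/P}\,g\in F\}$ is a.s.\ equal to a deterministic subspace.

\noindent\textup{(ii)} If $\ph\in\Og$ and $T_\ph g\in\Eu$ a.s., then $\ell_i(T_\ph g)=\sum_{k\ge m}\ell_i(T_\ph q_k)\xi_k$, with convergence in $L^2$.
\end{lemma}

\begin{proof}
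Changing finitely many $\xi_k$ changes $T_{Q/P}\,g$ by a polynomial, and so leaves the subspace in (i) as it is. Hence it meets each member of a countable basis of open sets with probability $0$ or $1$. These events determine the subspace, which proves (i). The identity in (ii) holds for continuous linear forms. It passes to $\ell_i$ because an a.s.\ convergent sequence of jointly Gaussian variables converges in $L^2$.
\end{proof}

\begin{lemma}
\label{triangular}
Let $B=(b_{ik})$ be a Hilbert--Schmidt operator on $\ell^2$ with $b_{ik}=0$ for $i\ge k$. Then $B$ has spectral radius $0$. Let $\xi$ be an i.i.d.\ standard complex Gaussian sequence and $\xi'=\xi+B\xi$. Then $U=\sum_k(|\xi_k'|^2-|\xi_k|^2)$ converges a.s., and
\[
\E\big[F(\xi')e^{-U}\big]=\E[F(\xi)]
\]
for all measurable $F\ge0$. In particular, the laws of $\xi$ and $\xi'$ are mutually absolutely continuous.
\end{lemma}

\begin{proof}
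Let $B_n$ be the upper left $n\times n$ corner of $B$. The span of the first $n$ basis vectors is invariant, $B$ is nilpotent on it, and the operator induced on the quotient has norm at most $\|B-B_n\|\to0$. So the spectral radius is $0$. It follows that $(I+B)^{-1}=I+B'$ with $B'$ Hilbert--Schmidt and strictly triangular, and that $(I+B_n)^{-1}=I+B_n'$.

We have $\E\|B\xi\|^2<\infty$, and the series $Y=\sum_i(B\xi)_i\ol{\xi_i}$ converges in $L^2$. Its remainder over $i\ge n$ equals $\E[Y\mid\xi_k,\,k\ge n]$, so by reverse martingale convergence the series converges a.s. The same is then true of $U=\|B\xi\|^2+2\Re Y$.

Define $U_n$ like $U$, with $B_n$ in place of $B$; then $U_n\to U$ in $L^1$. Since $\det(I+B_n)=1$, a change of variables in $\C^n$ gives $\E[F(\xi+B_n\xi)e^{-U_n}]=\E[F(\xi)]$. It also gives
\[
\E\big[-U_ne^{-U_n}\big]=\E\sum_{k<n}\big(|(\xi+B_n'\xi)_k|^2-|\xi_k|^2\big)=\|B_n'\|_{\mathrm{HS}}^2\le\|B'\|_{\mathrm{HS}}^2 .
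\]
Thus the variables $e^{-U_n}$ are bounded in $L\log L$, hence uniformly integrable. We may let $n\to\infty$ for bounded continuous $F$ depending on finitely many coordinates, and this suffices.
\end{proof}

\section{An outline of the proof strategy}
\label{outline}

Suppose we resample $f$ while keeping its outside zeroes. After a rotation, the result is $f'=cP'h$ with $c>0$, and $u=f'-f$ is a rational multiple both of $f$ and of $f'$. Suppose for simplicity that $c=1$. By \eqref{tri}, the $k$-th coordinate of $u$ then involves only the coordinates of $f$ beyond the $k$-th. So $\langle u,f\rangle_n$ behaves like a martingale, and its size should be $\|u\|_n$. The same holds for $\langle u,f'\rangle_n$. But these two quantities differ by $\|u\|_n^2$, so $\|u\|_n$ has to stay bounded, which means $u\in H$. The difficulty is that the rational multiplier depends on $f$ in an unknown way. Its denominator is handled in Section \ref{reduction} and its numerator in Section \ref{techproof}.

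For tolerance, we show that the multipliers which move $f$ by an element of $H$ are Hilbert--Schmidt perturbations of the identity. By Lemma \ref{triangular} they preserve the measure class of the tail, with an explicit density. What is left is a finite dimensional question about $P$ and the head of $f$.

\section{Reduction from a random divisor to a fixed one}
\label{reduction}

Submanifolds below are locally closed, and $\mathrm{vol}_S$ denotes the Euclidean volume on a submanifold $S$ (a unit mass if $S$ is a point).

\begin{lemma}
\label{strata}
Let $\mathcal Y$ be a complex affine algebraic set and let $v_k:\mathcal Y\to\C^L$, $k\in\Lambda$, be polynomial maps. For all large $m$ and all $y\in\mathcal Y$, the vectors $v_k(y)$ with $k<m$ have the same span as all the $v_k(y)$. Moreover, $\mathcal Y$ is a finite disjoint union of connected complex submanifolds, on each of which the dimension $r(y)$ of this span is constant.
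\end{lemma}

\begin{proof}
For each $r\le L$, the sets $\{y:\operatorname{rank}(v_k(y))_{k<m}\le r\}$ are algebraic and decrease with $m$, so they stabilize. The sets $\{r(y)=r\}$ are therefore constructible, and every constructible set has a partition of the required kind.
\end{proof}

\begin{proposition}
\label{palm}
For every $N$ there are a level $m$ and a probability measure $\nu$ on $\Mon_N$ with the following property. If $B\subset\Mon_N\times\Hol$ is a $\nu\otimes\gamma_m$-null set, then a.s.\ no $P\in\Mon_N$ dividing $f$ satisfies $(P,g)\in B$, where $g$ is the tail of $f$ at level $m$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{strata} to $v_k(P)=q_k\bmod P$ on $\Mon_N$. Let $\nu$ be a probability measure equivalent to the sum of the measures $\mathrm{vol}_S$ over the resulting submanifolds $S$. Fix one $S$, and a tail $g\ne0$ whose section $B_g$ is $\nu$-null. Since $g\bmod P$ lies in the span of the $v_k(P)$, the set
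\[
I=\{(P,x)\in S\times X_m:\ (x+g)\bmod P=0\}
\]
is a holomorphic bundle of non-empty affine spaces over $S$. A non-zero entire function has countably many monic divisors, so the projection $I\to X_m$ has countable fibres. Hence $\dim I\le\dim X_m$, and the projection maps null subsets of $I$ to null subsets of $X_m$. The part of $I$ above $B_g$ is null. So for almost every head $x$, no $P\in B_g\cap S$ divides $x+g$.
\end{proof}

\section{The Rigidity Phenomenon}
\label{rigidity}

The first step applies to all Gaussian entire functions.

\begin{proposition}
\label{number}
Let $f$ be any Gaussian entire function, and let $\tilde f$ be a copy of $f$ on the same probability space. Suppose that a.s.\ their zeroes differ in only finitely many points. Then a.s.\ $\tilde f/f$ is a rational function with a finite non-zero limit at $\infty$. Consequently $N$ is rigid.
\end{proposition}

\begin{proof}
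Write $\tilde f/f=Re^G$ with $R$ rational and $G$ entire, and let $v=\log|\tilde f/f|$. For $z$ outside a discrete set we have $K(z,z)>0$, and both $f(z)$ and $\tilde f(z)$ are $\sqrt{K(z,z)}$ times a standard complex Gaussian. So $\E|v(z)|$ is bounded by an absolute constant. By Fatou's lemma, a.s.\ there are radii $r_n\to\infty$ along which the circle averages of $|v|$ are bounded. If $R(z)\sim cz^k$ at $\infty$, the average of $v$ over $|z|=r$ is $k\log r+O(1)$, so $k=0$. Then the averages of $|\Re G|$ are bounded along $r_n$. The $j$-th Taylor coefficient of $G$ is therefore $O(r_n^{-j})$ for $j\ge1$, and $G$ is constant.

Now let $\tilde f$ be a conditionally independent copy of $f$ given $\Zout$. By the above, $\tilde f$ and $f$ have the same number of zeroes in $\D$. A random variable which a.s.\ equals its conditionally independent copy is a.s.\ a function of the conditioning.
\end{proof}

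The main estimate is the following. No assumption is made on how $P$ and $Q$ depend on $f$.

\begin{proposition}
\label{tight}
Let $P$ and $Q$ be random polynomials on the same probability space as $f$. Suppose that a.s.\ $P$ is monic and divides $f$, $\deg Q\le\deg P$, and $u=Qf/P$ belongs to $\Eu$. Let $b=(Q/P)(\infty)$. Then the following sequence of random variables is tight:
\[
\frac{\langle u,f\rangle_n-b\,\kappa_n}{1+\|u\|_n},\qquad n\ge1 .
\]
\end{proposition}

Its proof is given in Section \ref{techproof}.

\begin{proof}[\textbf{Proof of Theorem \ref{rig}}]
Let $\tilde f$ be a conditionally independent copy of $f=Ph$ given $\Zout$, and let $P'$ be the monic polynomial of its zeroes in $\D$. By Proposition \ref{number}, $\deg P'=N$ and $\tilde f=\theta c\,P'h$ with $|\theta|=1$ and $c>0$. Multiplying $f$ by a fixed unimodular constant changes neither its law nor its zeroes, so it preserves the law of the pair $(f,\tilde f)$. Hence $\theta$ is uniform on the circle and independent of $\tilde f$. It follows that $f'=\ol\theta\tilde f=cP'h$ has the same law as $f$.

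The difference $u=f'-f$ lies in $\Eu$, satisfies $\ell_i(u)=0$ for $i\notin\Lambda$, and can be written in two ways:
\[
u=\frac{cP'-P}{P}\,f=\frac{P'-P/c}{P'}\,f' .
\]
We apply Proposition \ref{tight} to $f$ with $b=c-1$, and to $f'$ with $b=1-1/c$. Since $\|u\|_n^2=\langle u,f'\rangle_n-\langle u,f\rangle_n$, we obtain a tight sequence $\Theta_n\ge0$ such that
\[
\|u\|_n^2+\frac{(c-1)^2}{c}\,\kappa_n=\Theta_n\,(1+\|u\|_n).
\]
This forces $\|u\|_n\le1+\Theta_n$. The sequence $\|u\|_n$ is thus increasing and tight, so it is a.s.\ bounded, and $u\in H$. The right hand side is now tight while $\kappa_n\to\infty$, so $c=1$ a.s.

We have shown that $P'\in A$ and $\tilde f/P'=\theta h$. So $f$ and $\tilde f$ have the same $N$, the same $A$, and the same $h$ up to a unimodular factor. As before, these objects are a.s.\ functions of $\Zout$.
\end{proof}

\section{The Conservation Laws}
\label{laws}

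In this section and in Proposition \ref{sym}, $P$ stands for an arbitrary monic polynomial. When $P$ divides $u\in\Hol$, we write
\[
A(P,u)=\{P'\in\Mon_{\deg P}:(P'-P)u/P\in H\}.
\]
These affine spaces are governed by the deterministic vector space
\[
\Alg=\{\ph\in\Og:\ \ph(\infty)=0\ \text{ and }\ T_\ph f\in H+\Pol\text{ a.s.}\}.
\]

\begin{proposition}
\label{algebra}
\textup{(i)} $\Alg$ is closed under products. If $\ph\in\Alg$ and $\Psi$ is holomorphic near $0$ with $\Psi(0)=0$, then $\Psi\circ\ph\in\Alg$.

\noindent\textup{(ii)} There is a vector space $\Rig\subset\Pol$ such that a germ $\sum_{j\ge1}c_jz^{-j}$ lies in $\Alg$ if and only if $\sum_jj\psi_jc_j=0$ for all $\psi=\sum_j\psi_jz^j\in\Rig$.

\noindent\textup{(iii)} There is $m_0$ such that every $T_\ph$, $\ph\in\Alg$, is a Hilbert--Schmidt operator on $H_{m_0}$, and a.s.\ $T_\ph f\in H_{m_0}$ for all $\ph\in\Alg$ simultaneously.
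\end{proposition}

\begin{proof}
Let $\ph(\infty)=0$. We first check that $\ph\in\Alg$ if and only if $T_\ph$ is a Hilbert--Schmidt operator on $H_m$ for some $m$. (By \eqref{tri}, it then is one for all larger $m$.) If the latter holds, $T_\ph f=\sum_k\xi_kT_\ph q_k$ converges in $H_m$ a.s. Conversely, if $\ph\in\Alg$, then $T_\ph f\in H_m$ with positive probability for some $m$. By Lemma \ref{zeroone}(ii), the variables $\eta_i=\ell_i(T_\ph f)$ are jointly Gaussian with variances $\sum_{k\in\Lambda}|\ell_i(T_\ph q_k)|^2$. Those with $i\ge m$, $i\notin\Lambda$, vanish with positive probability, so their variances are $0$. Also $\sum_i|\eta_i|^2<\infty$ with positive probability, so the variances are summable by Lemma \ref{small}. Hence $T_\ph q_k\in H_m$ for $k\in\Lambda$ and $\sum_{k\in\Lambda}\|T_\ph q_k\|_{H_m}^2<\infty$. Since $T_\ph$ preserves $\Pol_m$ and is continuous on $\Hol$, it is Hilbert--Schmidt on $H_m$.

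Closure under products follows. By \eqref{tri} and Lemma \ref{triangular}, $T_\ph$ has spectral radius $0$ on $H_m$. So the power series $\Psi(T_\ph)$ converges for every $\Psi$ holomorphic near $0$, and its sum is Hilbert--Schmidt if $\Psi(0)=0$. It agrees with $T_{\Psi\circ\ph}$ on the polynomials in $H_m$, where the series terminates, and hence on $H_m$. This proves (i).

Parts (ii) and (iii) are trivial if $\Alg=\{0\}$. Otherwise take $0\ne\ph_0\in\Alg$, and a local coordinate $v$ at $\infty$ in which $\ph_0=v^k$. The ring $\Og'$ of convergent power series in $\ph_0$ is Noetherian and local, and $1,v,\dots,v^{k-1}$ generate $\Og$ as an $\Og'$-module. By (i), $\Alg$ is a submodule. Krull's intersection theorem \cite[Corollary 10.19]{AM} says that $\bigcap_n\mathfrak m^nM=0$ for a finitely generated module $M$ over a Noetherian local ring with maximal ideal $\mathfrak m$. For $M=\Og/\Alg$ it gives
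\[
\Alg=\bigcap_{n\ge1}\big(\Alg+z^{-kn}\Og\big).
\]
Each space on the right is cut out by linear conditions on finitely many coefficients, which proves (ii).

Finally, $\Alg$ is generated over $\Og'$ by finitely many germs $\ph_1,\dots,\ph_s$. Choose $m_0$ so that $T_{\ph_0},\dots,T_{\ph_s}$ are Hilbert--Schmidt on $H_{m_0}$. A.s.\ all the $T_{\ph_i}f$ lie in $H_{m_0}$. Every $\ph\in\Alg$ has the form $\sum_i(\Psi_i\circ\ph_0)\ph_i$, and the operators $T_{\Psi_i\circ\ph_0}=\Psi_i(T_{\ph_0})$ are bounded on $H_{m_0}$. This proves (iii).
\end{proof}

For $P,P'\in\Mon_N$, write $P\sim P'$ if $P'/P-1\in\Alg$. By (i), this is the same as $\log(P'/P)\in\Alg$. In terms of the roots,
\begin{equation}
\label{log}
\log\frac{P'(z)}{P(z)}=-\sum_{j\ge1}\frac1j\Big(\sum_i(\zeta_i')^j-\sum_i\zeta_i^j\Big)z^{-j}.
\end{equation}
So (ii) shows that
\begin{equation}
\label{moments}
P\sim P'\quad\Longleftrightarrow\quad\sum_i\psi(\zeta_i')=\sum_i\psi(\zeta_i)\ \text{ for all }\psi\in\Rig .
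\end{equation}
Thus $\sim$ is an equivalence relation whose graph is an algebraic subset of $\Mon_N^2$. Its classes $[P]$ are affine subspaces, since $\Alg$ is a vector space.

\begin{proposition}
\label{inclass}
A.s., every monic $P$ dividing $f$ satisfies $A(P,f)\subset[P]$. Equality holds if $H$ contains all polynomials.
\end{proposition}

\begin{proof}
Fix $N$, and take $m$ and $\nu$ from Proposition \ref{palm}. For a fixed $P\in\Mon_N$, Lemma \ref{zeroone}(i) with $F=H+\Pol$ shows that a.s.\ every $Q\in\Pol_N$ with $T_{Q/P}\,g\in H+\Pol$ satisfies $Q/P\in\Alg$. By Fubini's theorem and Proposition \ref{palm}, a.s.\ this holds for all $P\in\Mon_N$ dividing $f$. If $P'\in A(P,f)$ and $Q=P'-P$, then $T_{Q/P}\,g$ differs from $Qf/P\in H$ by a polynomial, so $P\sim P'$. If $\Pol\subset H$, then $H_{m_0}=H$, and Proposition \ref{algebra}(iii) gives the reverse inclusion.
\end{proof}

Together with \eqref{moments}, this proves Theorem \ref{dens}(i).

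\section{Tolerance}
\label{tolerance}

Fix $N$ and $d$. Let $\mathcal T$ be the set of triples $(P,P',u)$ such that $0\ne u\in\Hol$, $P\in\Mon_N$ divides $u$, $\dim A(P,u)=d$ and $P'\in A(P,u)$. The map
\[
\iota(P,P',u)=(P',P,P'u/P)
\]
is an involution of $\mathcal T$, and it preserves both $u/P$ and $A(P,u)$. Define a measure on $\mathcal T$ by
\[
M(B)=\E\sum_{P\in\Mon_N,\ P\mid f}\lambda\{P'\in A(P,f):(P,P',f)\in B\},
\]
where $\lambda$ is Lebesgue measure on $A(P,f)$.

\begin{proposition}
\label{sym}
We have $\iota_*M\equiv M$.
\end{proposition}

\begin{proof}
Let $\mathcal Y\subset\Mon_N^2$ be the graph of $\sim$. By Proposition \ref{inclass}, $M$ is carried by triples with $(P,P')\in\mathcal Y$. For $y=(P,P')\in\mathcal Y$ put $y^*=(P',P)$ and $\ph_y=P'/P-1$. Call $u\in\Hol$ \emph{good} if $T_\ph u\in H_{m_0}$ for all $\ph\in\Alg$. By Proposition \ref{algebra}(iii), the elements of $H$ are good, and a.s.\ so are $f$ and its tails. For good $u$, set
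\[
C_y(u)=\Big(u\bmod P,\ \big(\ell_i(T_{\ph_y}u)\big)_{i<m_0,\ i\notin\Lambda}\Big).
\]
Then $C_y(u)=0$ if and only if $P$ divides $u$ and $P'\in A(P,u)$.

The map $y\mapsto C_y(u)$ is holomorphic on every submanifold of $\mathcal Y$. Indeed, by Proposition \ref{algebra}(ii), the germs in $\Alg$ which are bounded and holomorphic on $\{|z|>R\}$ form a Banach space under the supremum norm. On this space $\ph\mapsto T_\ph u\in H_{m_0}$ has a closed graph, so it is bounded. Locally, for $R$ large, $y\mapsto\ph_y$ is a holomorphic map into this space.

The vectors $v_k(y)=C_y(q_k)$, $k\in\Lambda$, are polynomial in $y$. Choose $m\ge m_0$ as in Lemma \ref{strata}, and let $r(y)$ be their rank. For a good tail $g$ at level $m$, consider the affine space
\[
X(y,g)=\{x\in X_m:C_y(x+g)=0\}.
\]
Let $\Gamma_y$ be the measure on functions $x+g$ obtained by drawing $g$ from $\gamma_m$ and giving $x$ Lebesgue measure on $X(y,g)$.

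\underline{Step 1:} \emph{$r(y)=r(y^*)$, and the image of $\Gamma_y$ under $T_{P'/P}$ is equivalent to $\Gamma_{y^*}$.}

Write $T=T_{P'/P}$ and $g'=\sum_{k\ge m}\ell_k(Tg)q_k$. If $x\in X(y,g)$, then $T(x+g)=P'(x+g)/P$ lies in $g+H$. Its tail is $g'$, because $Tx\in\Pol_m$, and its head lies in $X(y^*,g')$. The same holds for $T^{-1}=T_{P/P'}$. So $x\mapsto T(x+g)-g'$ is an affine bijection from $X(y,g)$ onto $X(y^*,g')$. The case $g=0$ gives $r(y)=r(y^*)$. By Lemma \ref{triangular}, applied to the matrix $(\ell_i(T_{\ph_y}q_k))$ with $i,k\in\Lambda\cap[m,\infty)$, the law of $g'$ is equivalent to $\gamma_m$. This completes Step 1.

\underline{Step 2:} \emph{Let $S\subset\mathcal Y$ be a connected complex submanifold on which $r(y)=r$ is constant, and let $M_S$ be the part of $M$ above $S$. If $\dim S-r\ne d$, then $M_S=0$. If $\dim S-r=d$, then $M_S$ is equivalent to the restriction of $\mathrm{vol}_S(\dd y)\,\Gamma_y(\dd u)$ to $\mathcal T$.}

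For each $y$, a.s.\ $C_y(g)=\sum_{k\ge m}\xi_kv_k(y)$ lies in the span of the $v_k(y)$. By continuity and the constancy of the rank, a.s.\ this holds for all $y\in S$ at once. Fix such a $g\ne0$, and let $n=\dim X_m$. Then
\[
I=\{(y,x):y\in S,\ x\in X(y,g)\}
\]
is a holomorphic affine bundle over $S$. It is a connected manifold of dimension $n+\dim S-r$. Let $\pi:I\to X_m$ be the projection, and let $I_d\subset I$ be the set where $\dim A(P,x+g)=d$. The contribution of this $g$ to $M_S$ is equivalent to the measure
\begin{equation}
\label{fibres}
B\ \longmapsto\ \int_{X_m}\mathcal H^{2d}\big(B\cap\pi^{-1}(x)\big)\,\dd x,\qquad B\subset I_d,
\end{equation}
where $\mathcal H^{2d}$ is Hausdorff measure.

We may assume that $I_d$ is not empty. The divisors of $x+g$ form a discrete subset of $\Mon_N$. So near a point of $I_d$, the fibre of $\pi$ is contained in a copy of $A(P,x+g)$ and has dimension at most $d$. The local fibre dimension of a holomorphic map is upper semicontinuous \cite[Chapter V]{Lo}, so it is everywhere at least $\dim I-\tau$, where $\tau\le n$ is the generic rank of $\pi$. Hence $\dim I\le\tau+d\le n+d$.

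If $\dim I<n+d$, then by Sard's theorem almost every fibre is empty or a manifold of dimension less than $d$, and \eqref{fibres} vanishes. If $\dim I=n+d$, then $\tau=n$, so $\pi$ is a submersion off a null set. By the coarea formula, \eqref{fibres} is then equivalent to $\mathrm{vol}_I$ restricted to $I_d$. In turn, $\mathrm{vol}_I$ is equivalent to $\mathrm{vol}_S(\dd y)$ times Lebesgue measure on $X(y,g)$. Integrating over $g$ completes Step 2.

Now partition $\mathcal Y$ as in Lemma \ref{strata}. For each piece $S$, the set $S^*=\{y^*:y\in S\}$ is a submanifold with the same dimension and the same constant rank. The two steps give $\iota_*M_S\equiv M_{S^*}$. The sets $S^*$ also partition $\mathcal Y$, and the proposition follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{tol}}]
We work on the event that there are $N$ inside zeroes and $\dim A=d$. By Theorem \ref{rig}, this event, and the space $A$, are determined by $\Zout$.

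We first show that $\lambda(A_\D)>0$ a.s. Let $B$ be the set of triples $(P,P',u)\in\mathcal T$ with $P\in A(P,u)_\D$ and $\lambda(A(P,u)_\D)=0$. In $\iota(B)$ the second coordinate is confined to a $\lambda$-null set, so $M(\iota(B))=0$. Hence $M(B)=0$, which gives the claim.

Next restrict $M$ to the $\iota$-invariant set where all roots of $P$ and $P'$ lie in $\D$ and $u/P$ has no zero in $\D$. On this set $P$ is the polynomial of the inside zeroes of $u$, and $\iota$ leaves the outside zeroes $Z$ unchanged. By Proposition \ref{sym}, the images of the restricted measure under the maps to $(Z,P)$ and to $(Z,P')$ have the same null sets. If $\rho(Z,\cdot)$ is the conditional law of $P$ given $\Zout=Z$, these images are
\[
\lambda(A_\D)\,\rho(Z,\dd P)\,\P(\Zout\in\dd Z)
\qquad\text{and}\qquad
\mathbf 1_{A_\D}(P')\,\lambda(\dd P')\,\P(\Zout\in\dd Z).
\]
Therefore $\rho(Z,\cdot)\equiv\lambda|_{A_\D}$ for almost every $Z$.
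\end{proof}

\section{The Conditional Density}
\label{density}

In this section $H$ contains all polynomials. Fix $N\ge1$, and let $g$ be the tail at level $N$, so that the head ranges over $\Pol_N$. For $u,v\in\Eu$, put $U(u,v)=\lim_n(\|u\|_n^2-\|v\|_n^2)$ when the limit exists. For $P\in\Mon_N$ with roots $\zeta_i$, let $\mu_P(\dd h)$ be the law of $T_{1/P}\,g$ multiplied by $e^{-\|Ph\|_N^2}$. Define
\[
w(P,h)=\prod_i|h(\zeta_i)|^2\ \mathbf 1\{\text{all }\zeta_i\in\D,\ \ h\text{ has no zero in }\D\}.
\]

\begin{proposition}
\label{joint}
On the event that $f$ has $N$ zeroes in $\D$, the law of $(P,h)$ is a constant multiple of $w(P,h)\,\mu_P(\dd h)\,\dd P$.
\end{proposition}

\begin{proof}
Fix $g$. For $P\in\Mon_N$ let $h=T_{1/P}\,g$. The unique head $x$ for which $P$ divides $x+g$ is $x(P)=Ph-g$. The holomorphic map $P\mapsto x(P)$ is a bijection from $\{P:w(P,h)>0\}$ onto the set of heads for which $x+g$ has $N$ zeroes in $\D$. Differentiating $x+g=Ph$ and reducing modulo $P$, we see that its differential is $Q\mapsto Qh\bmod P$ on $\Pol_N$. The complex determinant of this map is $\prod_ih(\zeta_i)$. The density of the head at $x(P)$ is proportional to $e^{-\|Ph\|_N^2}$. It remains to change variables and integrate over $g$.
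\end{proof}

\begin{proposition}
\label{rn}
Let $P\in\Mon_N$. For $\mu_P$-almost every $h$, the limit $U(P'h,Ph)$ exists for all $P'\in[P]$. For each $P'\in[P]$ we have $\mu_{P'}(\dd h)=e^{-U(P'h,Ph)}\mu_P(\dd h)$.
\end{proposition}

\begin{proof}
Let $h=T_{1/P}\,g$ and $\ph=P'/P-1\in\Alg$. The tail of $Ph$ is $g$. The tail $g'$ of $P'h=Ph+T_\ph(Ph)$ has coordinates $\xi+B\xi$, where $B=(\ell_i(T_\ph q_k))_{i,k\ge N}$. Moreover $h=T_{1/P'}\,g'$. By Lemma \ref{triangular}, $U(P'h,Ph)$ exists a.s., and for $F\ge0$,
\[
\int F\,\dd\mu_{P'}=\E\Big[F(h)\,e^{-\|P'h\|_N^2}\,e^{-\sum_{k\ge N}(|\ell_k(P'h)|^2-|\ell_k(Ph)|^2)}\Big]=\int F(h)\,e^{-U(P'h,Ph)}\mu_P(\dd h).
\]
With $Q=P'-P$ we have $\|P'h\|_n^2-\|Ph\|_n^2=\|Qh\|_n^2+2\Re\langle Qh,Ph\rangle_n$, and $Qh\in H$ a.s. So convergence for $Q$ in a real basis of $[P]-P$ implies convergence for all $P'\in[P]$.
\end{proof}

The classes $[P]$ need not be parallel to each other. Nevertheless, conditioning Lebesgue measure on them produces no Jacobian.

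\begin{proposition}
\label{leb}
There are an integer $d$, an open set $O\subset\C^{N-d}$, and a holomorphic bijection $\Phi$ from $\C^d\times O$ onto a subset of $\Mon_N$ of full measure, with constant Jacobian, such that each $\Phi(\cdot,t)$ is an affine parametrization of a class.
\end{proposition}

\begin{proof}
By Proposition \ref{algebra}(ii), $W(P)=[P]-P=\{Q\in\Pol_N:Q/P\in\Alg\}$ is the kernel of a matrix, with countably many rows, whose entries are polynomials in $P$. Let $d$ be the least value of $\dim W(P)$. Choose linear coordinates $(s,t)\in\C^d\times\C^{N-d}$ such that $W(P)\cap\{s=0\}=\{0\}$ for at least one $P$. The set $G$ of all $P$ with this property is the complement of a proper algebraic set, and is a union of classes. For $P\in G$, the space $W(P)$ is a graph $\{(s,L(P)s):s\in\C^d\}$, and $L$ is holomorphic by Cramer's rule. Each class in $G$ meets $\{s=0\}$ exactly once. So
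\[
\Phi(s,t)=(s,\ t+L(0,t)s)
\]
is a bijection from $\C^d\times O$ onto $G$, where $O=\{t:(0,t)\in G\}$. The Jacobian determinant of an injective holomorphic map does not vanish. For fixed $t$ it is a polynomial in $s$, so it is constant in $s$, and at $s=0$ it equals $1$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{dens}}]
Part (i) was proved in Section \ref{laws}, and (ii) is trivial for $N=0$. Let $N\ge1$ and write $P=\Phi(s,t)$. By the three propositions above, the law of $(s,t,h)$ is a constant multiple of
\[
w(\Phi(s,t),h)\;e^{-U(\Phi(s,t)h,\ \Phi(0,t)h)}\ \dd s\ \mu_{\Phi(0,t)}(\dd h)\,\dd t .
\]
By Proposition \ref{inclass}, the class labelled by $t$ is $A$, and on it $\dd s$ is a multiple of $\lambda$. Hence the conditional law of $P$ given $(A,h)$ is proportional to
\[
w(P',h)\,e^{-U(P'h,\,P_0h)}\,\lambda(\dd P'),\qquad P_0=\Phi(0,t).
\]
Any other choice of $P_0\in A$ only changes the normalization, and $P_0=P$ gives \eqref{formula}. The normalized measure is unchanged if $h$ is multiplied by a unimodular constant. By Theorem \ref{rig} it is therefore a function of $\Zout$. Since $\Zout$ is a function of $h$, it is also the conditional law given $\Zout$.
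\end{proof}

\section{Gaussian Taylor series and the planar GAF}
\label{examples}

\subsection{Proof of Theorem \ref{taylor}}

Here $\Lambda=\{k:a_k>0\}$, and $q_k=a_kz^k$ for $k\in\Lambda$. For $\ph=\sum_{j\ge1}c_jz^{-j}$ and $k\in\Lambda$ we have $T_\ph q_k=\sum_{j\le k}c_ja_kz^{k-j}$. For each $i$, the sum $\sum_j|c_j|^2a_{i+j}^2$ is finite. Hence $T_\ph$ is Hilbert--Schmidt on $H_m$ if and only if
\[
\sum_{j\ge1}|c_j|^2\sum_{i\ge m}\frac{a_{i+j}^2}{a_i^2}<\infty ,
\]
where terms with $c_j=0$ are omitted. So $z^{-j}\in\Alg$ for $j\in J$, and every $\ph\in\Alg$ has $c_j=0$ for $j\notin J$. By Proposition \ref{algebra}(ii), $\Alg$ consists of \emph{all} germs with $c_j=0$ for $j\notin J$. Since $\Alg$ is closed under products, $J$ is closed under addition. By \eqref{log}, $P\sim P'$ if and only if the roots of $P$ and $P'$ have the same moments of all orders $j\notin J$.

\underline{Part (i).} For $j\notin J$, the $j$-th moment is constant on $A\subset[P]$, so it is rigid by Theorem \ref{rig}. Now let $j\in J$, and let $C$ be the finite sum over $k\ge m$ in the definition of $J$. The inequality between arithmetic and geometric means gives $a_{r+nj}^2\le a_r^2(C/n)^n$ for $r\ge m$. As $|\xi_k|^{1/k}\to1$ a.s.\ along $\Lambda$, the order of $f$ is
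\[
\varrho=\limsup_{k\to\infty}\frac{k\log k}{\log(1/a_k)}\le2j .
\]
Thus $j<\varrho/2$ implies $j\notin J$. If $J$ is empty, then $N$ and all moments are rigid, and they determine $\Zin$.

\underline{Part (ii).} Now $A=[P]$ by Proposition \ref{inclass}. Suppose $\gcd J=d>1$, and let $\omega=e^{2\pi i/d}$. If $P'\sim P$ and $P'\ne P$, then $P'/P$ is a non-constant rational function which is invariant under $z\mapsto\omega z$. It has a finite pole, so $P(z)$ and $P(\omega z)$ have a common root. This confines $P$ to a proper algebraic subset of $\Mon_N$, an event of probability $0$ by Proposition \ref{joint}. Hence $A=\{P\}$ a.s., and $\Z$ is fully rigid.

Suppose $\gcd J=1$, so that the complement of $J$ is finite, and let $j\in J$. Choose $N_0$ larger than $j$ and than every element of the complement. The function $f$ is close to any given polynomial on any given disk with positive probability, so $\P(N\ge N_0)>0$ by Rouch\'e's theorem. The first $N$ moments are polynomial coordinates on $\Mon_N$. Hence for $N\ge N_0$, the $j$-th moment is a non-constant polynomial on $A$, and its level sets are $\lambda$-null. By Theorem \ref{tol}, its conditional law then has no atoms, so it is not rigid.

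\underline{Part (iii).} Let $\Gamma$ be a set of positive integers which is closed under addition and contains all integers from $L\ge1$ on. Put
\[
b_k=\sum_{t\in L\mathbb Z,\ t-k\in\Gamma\cup\{0\}}e^{-t^2},\qquad a_k=\frac{b_k}{k!}\qquad(k\ge0).
\]
The $b_k$ are positive and bounded. If $j\in\Gamma$, then $b_{k+j}\le b_k$, so $a_{k+j}/a_k\le1/(k+1)$ and $j\in J$. If $j\notin\Gamma$, then $j<L$. For a positive multiple $t$ of $L$, the sum defining $b_{t-j}$ then has only terms with index larger than $t$. So $b_{t-j}\le2e^{-(t+1)^2}$, while $b_t\ge e^{-t^2}$. Hence $a_t/a_{t-j}\ge\frac12t^{-j}e^{2t}\to\infty$, and $j\notin J$. \qed

\subsection{Proof of Theorem \ref{gaf}}

For the planar GAF, $J=\{2,3,\dots\}$. So $N$ and $S$ are rigid, and $A$ consists of the $P'\in\Mon_N$ whose roots add up to $S$. We have to express \eqref{formula} through the outside zeroes.

For a fixed $r$ and $|z|<r$, the Poisson--Jensen formula gives a.s.
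\[
\frac{f(z)}{f(0)}=\prod_{\omega\in\Z,\ |\omega|<r}\frac{1-z/\omega}{1-z\ol\omega/r^2}\ \cdot\ \exp\Big(\frac1{2\pi}\int_0^{2\pi}\frac{2z}{re^{it}-z}\log|f(re^{it})|\,\dd t\Big).
\]
The kernel in the integral has mean zero, so we may replace $f(re^{it})$ by the standard complex Gaussian $e^{-r^2/2}f(re^{it})$. The supremum of the modulus of the integral over a compact set of $z$ therefore has expectation $O(1/r)$. This is summable along $r=2^n$, so the products converge a.s., locally uniformly, to $f/f(0)$. The factors coming from the inside zeroes converge to $P/P(0)$. Hence $h_0=h/h(0)$.

For every entire $u$, integration in polar coordinates gives
\begin{equation}
\label{borel}
\frac1\pi\int_{|z|<r}|u(z)|^2e^{-|z|^2}\dd\el(z)=\sum_{n\ge0}e^{-r^2}\frac{r^{2n}}{n!}\,\|u\|_n^2 .
\end{equation}
By the law of large numbers, $\|f\|_n^2/n\to1$, so for $u=f$ the quantity \eqref{borel} is asymptotic to $r^2$. Since $|P(z)|\sim|z|^N$, we get $\chi=|h(0)|$, that is, $|h|=\chi|h_0|$.

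Take $P_0=(z-S/N)^N\in A$. The Poisson averages in \eqref{borel} preserve limits of convergent sequences. Hence, for $P'\in A$ with roots $\zeta$, the number $U(P'h,P_0h)$ equals the limit $U(\zeta)$ in the statement. Finally, the map from roots to coefficients, restricted to the hyperplane $\sum_i\zeta_i=S$, has real Jacobian proportional to $\prod_{i<j}|\zeta_i-\zeta_j|^2$. The theorem now follows from Theorem \ref{dens}(ii). \qed

\section{A Gaussian entire function with a two-point conditional law}
\label{debranges}

\begin{proof}[\textbf{Proof of Theorem \ref{counter}}]
Let $t_n=\log(n+2)$ for $n\ge1$, so that $t_n>1$. Let $W$ be an entire function whose zeroes are exactly the $t_n$, all simple. Put
\[
f=WF,\qquad F(z)=\sum_{n\ge1}\frac{2^{-n}\xi_n}{z-t_n}.
\]
This is a Gaussian entire function, with the same zeroes in $\D$ as $F$. The function $t_1/(z-t_1)-t_2/(z-t_2)$ has a single simple zero, at the origin, and $F$ is uniformly close to it on $\ol\D$ with positive probability. So $\P(N=1)>0$. By Proposition \ref{number}, this event is determined by $\Zout$. We work on it, and call the inside zero $\zeta$.

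\underline{The pair $\{\zeta,\ol\zeta\}$ is rigid.} Let $\tilde f$ be a conditionally independent copy of $f$ given $\Zout$. By Proposition \ref{number}, $\tilde f=cf\cdot(z-\tilde\zeta)/(z-\zeta)$. Evaluating at $t_n$ gives
\[
|\tilde\xi_n|^2=R(t_n)\,|\xi_n|^2,\qquad R(t)=|c|^2\frac{|t-\tilde\zeta|^2}{|t-\zeta|^2},
\]
where $R$ is a rational function of the real variable $t$, with bounded derivative on $[t_1,\infty)$. By exponential concentration and the Borel--Cantelli lemma, a.s.\ the averages of $|\xi_n|^2$ and of $|\tilde\xi_n|^2$ over $k^2\le n<(k+1)^2$ are $1+O(k^{-1/3})$. On this block, $t_n$ varies by $O(1/k)$. So $R(t_{k^2})=1+O(k^{-1/3})$, and the error is smaller than any negative power of $t_{k^2}\sim2\log k$. A rational function with this property is identically $1$. Hence $\tilde\zeta\in\{\zeta,\ol\zeta\}$.

\underline{Both points have positive probability.} Put $x_n=\xi_n/(t_n-\zeta)$. Then $\sum_n2^{-n}x_n=-F(\zeta)=0$, and partial fractions give
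\[
G(z):=\frac{F(z)}{z-\zeta}=\sum_{n\ge1}\frac{2^{-n}x_n}{z-t_n}.
\]
So $x_1$, $G$ and $\Zout$ are functions of $x=(x_n)_{n\ge2}$ alone. Given $(\xi_n)_{n\ge2}$, the equation $F(\zeta)=0$ defines $\xi_1$ as a holomorphic function of $\zeta$, with derivative $2(t_1-\zeta)G(\zeta)$. Changing variables as in Proposition \ref{joint}, we find that the law of $(\zeta,x)$ on $\{N=1\}$ is
\[
\frac4\pi\,|G(\zeta)|^2\,|t_1-\zeta|^2\,e^{-|t_1-\zeta|^2|x_1|^2}\,\mathbf 1\{\zeta\in\D,\ G\ne0\text{ on }\D\}\ \dd\el(\zeta)\prod_{n\ge2}N_\C\big(0,|t_n-\zeta|^{-2}\big)(\dd x_n).
\]
The $t_n$ are real, so every factor other than $|G(\zeta)|^2$ is invariant under $\zeta\mapsto\ol\zeta$. Also, $\zeta$ is a.s.\ not real. Given $x$ and the pair $\{\zeta,\ol\zeta\}$, the two points therefore have probabilities proportional to $|G(\zeta)|^2$ and $|G(\ol\zeta)|^2$, which are both positive. They remain positive when we condition only on $\Zout$.
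\end{proof}

\section{Proof of Proposition \ref{tight}}
\label{techproof}

\underline{Step 1: Fixing $P$.}
It suffices to prove tightness on each event $\{\deg P=N\}$. Take $m$ and $\nu$ from Proposition \ref{palm}, and let $g$ be the tail at level $m$. Then $u-T_{Q/P}\,g\in\Pol_m$. Let $\Lambda_n=\Lambda\cap[m,n)$, and set
\[
\eta_n(Q)=\big(\ell_i(T_{Q/P}\,g)\big)_{i\in\Lambda_n},\qquad
Y_n(Q)=\sum_{i\in\Lambda_n}\big(\ell_i(T_{Q/P}\,g)\,\ol{\xi_i}-(Q/P)(\infty)\big).
\]
Both are linear in $Q$. For $n\ge m$ we have $\|\eta_n(Q)\|\le\|u\|_n$, and $\langle u,f\rangle_n-b\kappa_n-Y_n(Q)$ does not depend on $n$. So it is enough to prove the tightness of
\[
R_n=\frac{|Y_n(Q)|}{1+\|\eta_n(Q)\|},
\]
which is a function of $(P,g,Q)$.

By Proposition \ref{palm}, the law of $(P,g)$ on our event is absolutely continuous with respect to $\nu\otimes\gamma_m$. Replace it by $\nu\otimes\gamma_m$, keep the conditional law of $Q$ given $(P,g)$, and reset $Q=0$ whenever $T_{Q/P}\,g\notin\Eu$. Tightness passes to absolutely continuous measures, and by dominated convergence it passes to mixtures. We may therefore assume that $P$ is deterministic and that $g$ has law $\gamma_m$. By Lemma \ref{zeroone}(i), $Q$ then lies a.s.\ in the deterministic subspace
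\[
V_0=\{Q_0\in\Pol_{N+1}:T_{Q_0/P}\,g\in\Eu\text{ a.s.}\}.
\]

\underline{Step 2: Second moments.}
Let $Q_0\in V_0$ be deterministic, and put $t_{ik}=\ell_i(T_{Q_0/P}\,q_k)$. By \eqref{tri}, $t_{ii}=(Q_0/P)(\infty)$ and $t_{ik}=0$ for $i>k$. Lemma \ref{zeroone}(ii) gives
\[
Y_n(Q_0)=\sum_{i\in\Lambda_n}\ \sum_{k\in\Lambda,\,k\ge m}t_{ik}\,(\xi_k\ol{\xi_i}-\delta_{ik}).
\]
The variables $\xi_k\ol{\xi_i}-\delta_{ik}$ are orthonormal, so
\[
\E|Y_n(Q_0)|^2=\sum_{i,k}|t_{ik}|^2=\E\|\eta_n(Q_0)\|^2=:\sigma_n(Q_0)^2 .
\]
The $\sigma_n$ are increasing seminorms on $V_0$. Fix a Euclidean norm $|\cdot|$ on $\Pol_{N+1}$. For a subspace $V\subset V_0$, let $s_n$ be the maximum of $\sigma_n$ on the unit ball of $V$. Expanding in an orthonormal basis of $V$, we get
\begin{equation}
\label{sup}
\E\sup_{Q_0\in V,\ |Q_0|\le1}\big(|Y_n(Q_0)|^2+\|\eta_n(Q_0)\|^2\big)\le2(N+1)\,s_n^2 .
\end{equation}

\underline{Step 3: Induction on the dimension.}
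We show, by induction on $\dim V$, that $R_n\mathbf 1\{Q\in V\}$ is tight for every deterministic subspace $V\subset V_0$. The case $V=V_0$ is what we need. If $s_n$ is bounded, and in particular if $V=\{0\}$, the claim follows from \eqref{sup}.

Suppose $s_n\to\infty$. It is enough to find a tight subsequence in any given subsequence. So we may assume that $\sigma_n/s_n$ converges uniformly on the unit ball of $V$ to a seminorm $\sigma$. Its maximum on that ball is $1$, so its kernel $V'$ is a proper subspace of $V$. The induction hypothesis takes care of the event $\{Q\in V'\}$. Let $\Omega'=\{Q\in V\setminus V'\}$. By \eqref{sup}, $|Y_n(Q)|/s_n$ is tight on $\Omega'$. It remains to prove that
\begin{equation}
\label{goal}
\lim_{\delta\to0}\ \limsup_{n}\ \P\big(\Omega',\ \|\eta_n(Q)\|\le\delta s_n\big)=0 .
\end{equation}

\underline{Step 4: The lower bound.}
Let $Q_0\in V\setminus V'$ be deterministic, let $\beta>0$, and let $G_n$ be the event $\|\eta_n(Q_0)\|\le\beta\sigma(Q_0)s_n$. We claim that for every event $F$,
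\begin{equation}
\label{mix}
\limsup_n\P(F\cap G_n)\le e\beta^2\,\P(F).
\end{equation}
Let $\mathcal F_l$ be the $\sigma$-algebra generated by the $\xi_k$ with $m\le k<l$. Given $\mathcal F_l$, the vector $\eta_n(Q_0)$ is Gaussian. Since $t_{ik}=0$ for $i>k$, its total conditional variance is $\sigma_n(Q_0)^2-O_l(1)$, which is asymptotic to $\sigma(Q_0)^2s_n^2$. By Lemma \ref{small}, $\P(G_n\mid\mathcal F_l)\le e\beta^2+o(1)$ uniformly, for each fixed $l$. As $G_n$ is determined by $g$,
\[
\P(F\cap G_n)\le\E\big|\P(F\mid g)-\P(F\mid\mathcal F_l)\big|+\E\big[\P(F\mid\mathcal F_l)\,\P(G_n\mid\mathcal F_l)\big].
\]
Letting $n\to\infty$ and then $l\to\infty$ proves \eqref{mix}.

Now fix $0<\eps<\sqrt\delta$. Choose a random $Q_1$, with finitely many values in $V\setminus V'$, such that $\P(\Omega',\ |Q-Q_1|>\eps)\le\eps$. Summing \eqref{mix} over the events on which $Q_1$ is constant, with $\beta=2\sqrt\delta$, gives
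\[
\limsup_n\P\big(\|\eta_n(Q_1)\|\le2\sqrt\delta\,\sigma(Q_1)s_n\big)\le4e\delta .
\]
By \eqref{sup} and Markov's inequality, on $\Omega'$ we have $|Q-Q_1|\le\eps$ and $\|\eta_n(Q-Q_1)\|\le\delta s_n$, except with probability at most $\eps+2(N+1)\eps^2/\delta^2$. If in addition $\sigma(Q)\ge2\sqrt\delta$ and $\|\eta_n(Q)\|\le\delta s_n$, then $\sigma(Q_1)\ge\sqrt\delta$ and
\[
\|\eta_n(Q_1)\|\le2\delta s_n\le2\sqrt\delta\,\sigma(Q_1)s_n .
\]
Letting $\eps\to0$, we conclude that
\[
\limsup_n\P\big(\Omega',\ \|\eta_n(Q)\|\le\delta s_n\big)\le\P\big(\Omega',\ \sigma(Q)<2\sqrt\delta\,\big)+4e\delta .
\]
Since $\sigma(Q)>0$ on $\Omega'$, this proves \eqref{goal}, and with it Proposition \ref{tight}. \qed

\end{document}
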